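\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\tBX}{\tilde{\mathbf{X}}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\op}{\mathcal{P}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MJ}{\mathcal{J}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

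\title[Sharp thresholds for rough differential equations]{Sharp regularity thresholds for differential equations driven by rough paths with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60L20; Secondary 34A12, 60H10}
\keywords{Rough paths with jumps, branched rough paths, Osgood criterion, Besov spaces, limit theorems}

\begin{abstract}
We determine how smooth the vector fields of a rough differential equation have to be. For branched rough paths of any roughness, with arbitrary jumps, we give three integral tests: one for existence, one for uniqueness and the limit theorem, and one for Lipschitz dependence on the data. Each test is necessary and sufficient once driver and solution have dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction and notation}

Consider the equation
\begin{equation}\label{eq:rde}
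dY_t=F(Y_t)\,d\BX_t ,
\end{equation}
where $F=(F_1,\dots,F_d)$ is a collection of bounded vector fields on $\R^e$. If the driver has bounded variation, three classical conditions govern this equation. Continuity of $F$ gives a solution, Osgood's condition makes it unique, and Lipschitz continuity makes it a Lipschitz function of the data. Our aim is to find the three corresponding conditions when $\BX$ is a rough path.

We work in the setting of Friz and Zhang \cite{FZ18}. Thus $\BX$ is a branched rough path of finite $p$-variation, $1\le p<\infty$, which may jump, and \eqref{eq:rde} is read in the forward (It\^o) sense. For $F\in C_b^{[p]+1}$ they prove existence, uniqueness and a local Lipschitz estimate \cite[Thm.~4.20]{FZ18}. From these they derive a limit theorem for random equations whose drivers have tight $p$-variation norms \cite[Thm.~6.1]{FZ18}. They also remark that $F\in Lip^\gamma$, $\gamma>p$, would suffice.

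\bigskip

The H\"older scale is too coarse to locate the thresholds. We say that $F\in\MC^\mu$ if its Littlewood--Paley blocks satisfy $\|\Delta_jF\|_\infty=O(\mu(2^{-j}))$. For $\mu(h)=h^\gamma$ this is the H\"older--Zygmund space $B^\gamma_{\infty,\infty}$. We also allow drivers of finite $\psi$-variation, with $\psi(h)=h^p$ as the main case. Put
\begin{equation}\label{eq:Omu}
\Omega_\mu(r):=r+\int_0^1\frac{\mu(h)}{\psi(h)}\,\min(r,h)\,\frac{dh}{h}.
\end{equation}
We show that \eqref{eq:rde} behaves like an ordinary differential equation whose vector field has modulus of continuity $\Omega_\mu$. For $d,e\ge2$, each property below holds for all $F\in\MC^\mu$ and all drivers if and only if the test next to it is met (Theorem \ref{thm:sharp}):
\begin{align}
&\text{existence:} && \int_0^1\frac{\mu(h)}{\psi(h)}\,dh<\infty, \tag{E}\label{E}\\
&\text{existence, uniqueness and the limit theorem:} && \int_0^1\frac{dr}{\Omega_\mu(r)}=\infty, \tag{U}\label{U}\\
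&\text{existence and Lipschitz dependence:} && \int_0^1\frac{\mu(h)}{\psi(h)}\,\frac{dh}{h}<\infty. \tag{L}\label{L}
\end{align}
Sufficiency holds in all dimensions. It comes with a modulus of continuity for the solution map (Theorem \ref{thm:stab}), which is optimal up to a constant. The limit theorem is Theorem \ref{thm:random}. The counterexamples use continuous, weakly geometric drivers, so neither jumps nor the lack of a chain rule changes the thresholds.

\bigskip

{\bf Some consequences.} Let $\psi(h)=h^p$ with $p>1$, integer or not. Solutions exist for $F\in B^{p-1}_{\infty,1}$, and the solution map is locally Lipschitz for $F\in B^p_{\infty,1}$. For
\[
\mu(h)=h^p\big(\log\log\tfrac1h\big)^a\qquad(h\text{ small}),
\]
uniqueness and the limit theorem hold exactly when $a\le1$. For $F\in B^p_{\infty,\infty}\supset Lip^p$ the solution map is H\"older continuous on bounded sets, and in this Besov class it need not be Lipschitz.

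Optimality refers to the classes $\MC^\mu$. We do not characterise individual vector fields, and for $\psi(h)=h$ the classical conditions are finer than ours. Necessity is not claimed when $d=1$ or $e=1$.

\bigskip

The proof of sufficiency compares a solution, on an interval where the driver has size $\delta$, with the Euler step of $F$ truncated at frequency $1/\delta$. The errors from different scales are then summable at the critical regularity, without a logarithmic loss at integer $p$. For necessity we nest commutator loops of all sizes into one curve. This curve resonates with every frequency of $F$, while its $\psi$-variation is that of a single scale.

\bigskip

{\bf Comments on literature.} Lyons \cite{Lyo98} treated continuous geometric rough paths and $F\in Lip^\gamma$, $\gamma>p$. The work closest to ours is that of Davie \cite{Dav08}, on continuous drivers with $p<3$. He proved existence for $F\in Lip^{\gamma-1}$, $\gamma>p$, and uniqueness for $F\in Lip^p$. He observed that the latter survives a $\log\log$ loss in the regularity of the driver \cite[Thm.~3.6, Rem.~5]{Dav08}. He also gave examples of non-uniqueness for $1<\gamma<p<3$, and of non-existence in $Lip^{p-1}$ for non-integer $p<3$. Friz and Victoir \cite[Ch.~10]{FV10} extended the positive results, including the endpoint $Lip^p$, to continuous geometric rough paths with any $p$. We take three ideas from Davie: estimates for discrete schemes which are uniform in the partition, the splitting of an interval into two halves and one step, and the counting of the times at which the distance of two solutions doubles.

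Branched rough paths are due to Gubinelli \cite{Gub10}; see also \cite{HK15}. For continuous ones, Zou and Yang \cite{ZY24} proved Lipschitz dependence on all data when $F\in Lip^\gamma$, $\gamma>p$. Unbounded coefficients, which we do not consider, are the subject of \cite{ABZ26}. Osgood conditions have been used for the drift of a rough equation \cite{GLN25}, and for the driver of a reflected equation \cite{Gas20}. Test \eqref{E} is in the spirit of Young's series condition for Stieltjes integrals \cite{You38}. An Osgood condition on partial sums of Littlewood--Paley blocks appears in Vishik's work on ideal fluids \cite{Vis99}. Producing a drift by fast loops of one size is a well-known device; see \cite{FO08} and its references.

\subsection{Notations}\label{sec:not}

Fix an integer $N\ge1$ and $q\in[N,N+1)$, and let $\vt:=N+1-q\in(0,1]$. A {\it gauge} is a function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$, $\psi(1)=1$ and
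\begin{equation}\label{eq:gauge}
(h/h')^q\le\psi(h)/\psi(h')\le(h/h')^N,\qquad 0<h\le h'.
\end{equation}
Its inverse is denoted by $\varphi$. For $\psi(h)=h^p$ take $N=[p]$ and $q=p$.

Let $\MT$ be the set of rooted trees $\tau$ with $1\le|\tau|\le N$ vertices, labelled by $1,\dots,d$. An element $g$ of the step-$N$ Butcher group $\BG$ is an arbitrary family of real numbers $(g^\tau)_{\tau\in\MT}$. The product is
\[
(g\star g')^\tau=g^\tau+\sum g^{\tau_1}\cdots g^{\tau_k}\,(g')^{\tau_0},
\]
where $\tau_0$ runs over the subtrees of $\tau$ containing the root, and $\tau_1,\dots,\tau_k$ are the trees left after removing $\tau_0$. This group is nilpotent of step $N$. We set $|g|:=\max_\tau|g^\tau|^{1/|\tau|}$.

For $\BX:[0,T]\to\BG$ with $\BX_0=\mathbf 1$, let $\BX_{s,t}:=\BX_s^{-1}\star\BX_t$. With suprema over the partitions $\op$ of $[0,T]$, define
\begin{align*}
\|\BX\|_\psi&:=\inf\Big\{\lambda>0:\sup_\op\sum_{[s,t]\in\op}\psi\big(|\BX_{s,t}|/\lambda\big)\le1\Big\},\\
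\|\BX;\tBX\|_\psi&:=\max_{\tau\in\MT}\,\inf\Big\{\lambda>0:\sup_\op\sum_{[s,t]\in\op}\psi\Big(\big(|\BX^\tau_{s,t}-\tBX^\tau_{s,t}|/\lambda\big)^{1/|\tau|}\Big)\le1\Big\}.
\end{align*}
We call $\BX$ a {\it $\psi$-rough path} if $\|\BX\|_\psi<\infty$. No one-sided continuity is assumed. For $\psi(h)=h^p$ these quantities are the homogeneous $p$-variation norm and the inhomogeneous $p$-variation distance. For a path $Y$ in $\R^e$ we define $\|Y\|_\psi$ in the same way from $Y_{s,t}:=Y_t-Y_s$. Note that $|Y_{s,t}|\le\|Y\|_\psi$.

We write $\|\cdot\|$ for the supremum norm of a function on $\R^e$. The elementary differentials of $F\in C_b^{N-1}$ are $F_{\bullet_i}=F_i$ and $F_{[\tau_1\cdots\tau_k]_i}=D^kF_i(F_{\tau_1},\dots,F_{\tau_k})$. With $\sigma(\tau)$ the symmetry factor of $\tau$, the {\it Euler step} is
\[
\Phi[F,g](y):=y+E[F,g](y),\qquad E[F,g]:=\sum_{\tau\in\MT}\frac{g^\tau}{\sigma(\tau)}F_\tau .
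\]
For $G\in C_b^{2N+1}$ put $\MD[G,g,g']:=\Phi[G,g']\circ\Phi[G,g]-\Phi[G,g\star g']$. The composition theorem for Butcher series (\cite[Sec.~III.1]{HLW06}; see \cite{Gub10,HK15} for labelled trees) states that
\begin{equation}\label{eq:butcher}
\MD[\lambda G,g,g'](y)=O(\lambda^{N+1})\qquad\text{as }\lambda\to0 .
\end{equation}

Fix a Littlewood--Paley decomposition $(\Delta_j)_{j\ge0}$, where $\Delta_0$ has frequencies $|\xi|\le2$ and $\Delta_j$ has frequencies $2^{j-1}\le|\xi|\le2^{j+1}$. We use Bernstein's inequalities \cite[Ch.~2]{BCD11}: $\|D^k\Delta_jF\|\le C_k2^{jk}\|\Delta_jF\|$, and $\|\Delta_jF\|\le C_k2^{-jk}\|D^kF\|$ for $j\ge1$. For bounded continuous $F$, set $a_j:=\|\Delta_jF\|/\psi(2^{-j})$ and
\[
\|F\|_{(0)}:=\sum_j2^{-j}a_j,\qquad \|F\|_{(1)}:=\sum_ja_j,\qquad \Omega_F(r):=r+\sum_ja_j\min(r,2^{-j}).
\]
The two norms define spaces $\MB^0_\psi\supset\MB^1_\psi$. For $\psi(h)=h^p$ they are $B^{p-1}_{\infty,1}$ and $B^p_{\infty,1}$. We call $F$ {\it $\psi$-Osgood} if $F\in\MB^0_\psi$ and $\int_0^1dr/\Omega_F(r)=\infty$.

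All controls below are additive: $\omega(s,t)=v(t)-v(s)$ for a strictly increasing, possibly discontinuous, function $v$ on $[0,T]$ or on $\{0,\dots,K\}$.

\section{A miniature: Osgood's argument with jumps}\label{sec:mini}

Suppose for a moment that $F$ has modulus of continuity $\Omega$ and that $|x_{k+1}-x_k|\le\omega(k,k+1)$. The difference $z$ of two solutions of $y_{k+1}=y_k+F(y_k)(x_{k+1}-x_k)$ then satisfies $|z_{s,t}|\le\omega(s,t)\Omega(r)$, provided $|z_k|\le r$ for $s\le k<t$. No bound on $z_t$ is needed here, so large steps require no separate treatment. For rough drivers we shall obtain the same inequality, up to a constant and an extra term $r/4$. This is enough.

\begin{lem}(\textbf{discrete Osgood lemma})\label{lem:osgood}
Let $\Omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\Omega(2r)\le2\Omega(r)$. Let $z_0,\dots,z_K\in\R^e$ and $\rho>0$ with $|z_0|\le\rho$. Assume that
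\[
|z_{s,t}|\le r/4+A\,\omega(s,t)\,\Omega(r)
\]
whenever $s<t$, $r\ge\rho$ and $\max_{s\le k<t}|z_k|\le r$. Then there is $m\ge\rho$ such that
\[
\max_k|z_k|\le2m,\qquad\int_\rho^m\frac{dr}{\Omega(r)}\le4A\,\omega(0,K).
\]
\end{lem}

\begin{proof}
Let $t_0=0$ and $m_0=\rho$. As long as it exists, let $t_{i+1}$ be the first index after $t_i$ at which $|z|\ge2m_i$, and put $m_{i+1}:=|z_{t_{i+1}}|$. The assumption with $r=2m_i$ gives
\[
m_{i+1}-m_i\le m_i/2+2A\,\omega(t_i,t_{i+1})\,\Omega(m_i).
\]
Since $m_i\le m_{i+1}-m_i$, we get
\[
\int_{m_i}^{m_{i+1}}\frac{dr}{\Omega(r)}\le\frac{m_{i+1}-m_i}{\Omega(m_i)}\le4A\,\omega(t_i,t_{i+1}).
\]
Sum over $i$ and let $m$ be the last $m_i$.
\end{proof}

\section{Sewing with scale-dependent vector fields}\label{sec:sew}

\subsection{A sewing lemma at critical scaling}

The remainder in the next lemma may change with the scale $n$. Its defect at that scale is $2^{-n}$ times a sequence which is only assumed to be summable.

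\begin{lem}(\textbf{multiscale sewing})\label{lem:sew}
Let $\omega$ be a control on $\{0,\dots,K\}$. Let $(\eta_n)_{n\ge n_0}$ and $(\xi_n)_{n\ge n_0}$ be nonnegative and summable, and let $m_k\ge0$. Suppose that numbers $\varrho^n_{s,t}\ge0$ are given for $n\ge n_0$, $s\le t$, $\omega(s,t)\le2^{-n}$, that $\varrho^n_{s,s}=0$, and that, whenever both sides are defined,
\begin{enumerate}
\item[(i)] $\varrho^n_{s,t}\le(1+\eta_n)\varrho^n_{s,u}+\varrho^n_{u,t}+2^{-n}\xi_n$ for $s<u<t$;
\item[(ii)] $\varrho^n_{s,t}\le\varrho^{n+1}_{s,t}+2^{-n}\xi_n$;
\item[(iii)] $\varrho^n_{k,k+1}\le m_k+2^{-n}\xi_n$.
\end{enumerate}
Then
\[
\varrho^n_{s,t}\le\prod_{i\ge n}(1+\eta_i)^2\,\Big(\sum_{s\le k<t}m_k+5\cdot2^{-n}\sum_{i\ge n}\xi_i\Big).
\]
\end{lem}

\begin{proof}
For large $n$ the condition $\omega(s,t)\le2^{-n}$ forces $s=t$. We argue by downward induction. Given $s<t$ with $\omega(s,t)\le2^{-n}$, let $u$ be the largest index in $[s,t)$ with $\omega(s,u)\le2^{-n-1}$. Then also $\omega(u+1,t)\le2^{-n-1}$. Using (i) at most twice, (ii) twice and (iii) once, we find
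\[
\varrho^n_{s,t}\le(1+\eta_n)^2\big(\varrho^{n+1}_{s,u}+\varrho^{n+1}_{u+1,t}+m_u+5\cdot2^{-n}\xi_n\big).
\]
Now insert the bound at level $n+1$.
\end{proof}

\subsection{Decomposed vector fields}

A {\it decomposed field} $U$ is a sequence of blocks $U_{(j)}\in C_b^{2N+1}$, $j\ge0$. We put
\[
b_j(U):=\frac{2^{-j}}{\psi(2^{-j})}\max_{k\le2N+1}2^{-jk}\|D^kU_{(j)}\|,\qquad
|U|_0:=\sum_jb_j(U),\qquad |U|_1:=\sum_j2^jb_j(U).
\]
Linear combinations are taken blockwise. Since $\psi(2^{-j})\le2^{-jN}$,
\begin{equation}\label{eq:low}
\|D^kU_{(j)}\|\le b_j(U)\quad(k\le N-1),\qquad\|D^kU_{(j)}\|\le2^jb_j(U)\quad(k\le N).
\end{equation}
If $|U|_0<\infty$, the sum of the blocks therefore converges in $C_b^{N-1}$, and we denote it by $U$ as well. For $F_{(j)}=\Delta_jF$, Bernstein's inequality gives $b_j(F)\asymp2^{-j}a_j$. Other decompositions will be used in Section \ref{sec:opt}.

Fix $B\ge1$. In this section and the next, constants depend only on $N,q,d,e,B$ and the choice of $(\Delta_j)$, unless stated otherwise. In particular they are uniform in the gauge.

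Let $\delta_n:=\varphi(2^{-n})$ for $n\ge0$. By \eqref{eq:gauge},
\begin{equation}\label{eq:delta}
\tfrac12\le\delta_{n+1}/\delta_n\le2^{-1/q},\qquad2^{-n}\le\delta_n\le1,\qquad\delta_n^{N+1}\le2^{-n}\delta_n^\vt .
\end{equation}
With $\kappa_{n,j}:=\min\big(2^j\delta_n,(2^j\delta_n)^{-1}\big)^\vt$, define
\[
S_nU:=\sum_{2^j\delta_n\le1}U_{(j)},\qquad\beta_n(U):=\sum_j\kappa_{n,j}b_j(U),\qquad\alpha_n(U):=\sum_j\kappa_{n,j}2^jb_j(U).
\]
As $\sum_n\kappa_{n,j}\lesssim1$, we have
\begin{equation}\label{eq:sum}
\sum_n\beta_n(U)\lesssim|U|_0,\qquad\sum_n\alpha_n(U)\lesssim|U|_1 .
\end{equation}

\begin{lem}(\textbf{product estimates})\label{lem:prod}
Write $\delta=\delta_n$ and $w=2^{-n}$. Let $k_1,\dots,k_m\le2N+1$ have sum $l$, with $m$ bounded in terms of $N$.
\begin{enumerate}
\item[(i)] If $|G_2|_0,\dots,|G_m|_0\le B$, then
\[
\delta^l\|D^{k_1}S_nU\|\prod_{i\ge2}\|D^{k_i}S_nG_i\|\lesssim\delta^l|U|_0+\frac w\delta\Big(\beta_n(U)+|U|_0\sum_{i\ge2}\beta_n(G_i)\Big).
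\]
\item[(ii)] If $|H|_0\le B$, then
\[
\delta^l\prod_{i\ge1}\|D^{k_i}S_nH\|\lesssim\delta^l|H|_1+w\big(\alpha_n(H)+|H|_1\beta_n(H)\big).
\]
\item[(iii)] If $h\le\delta$, $k\le N-1$ and $2^j\delta>1$, then
\[
h^{k+1}\max\big(\|D^kU_{(j)}\|,\,2^{-j}\|D^{k+1}U_{(j)}\|\big)\le\big(\psi(h)+w\kappa_{n,j}\big)\,b_j(U).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $2^j\delta\le1$, \eqref{eq:gauge} gives $\psi(2^{-j})\le w(2^j\delta)^{-q}$. Hence
\begin{equation}\label{eq:high}
\delta^k\|D^kS_nU\|\le\frac w\delta\,\beta_n(U)\quad(k\ge N),\qquad\delta^k\|D^kS_nU\|\le w\,\alpha_n(U)\quad(k\ge N+1).
\end{equation}
Together with \eqref{eq:low} this yields the crude bound $\delta^k\|D^kS_nU\|\le|U|_0$ for all $k\le 2N+1$.

(i) If all $k_i\le N-1$, use \eqref{eq:low}. Otherwise apply the first part of \eqref{eq:high} to one factor with $k_i\ge N$, and the crude bound to the others.

(ii) If some $k_i\ge N+1$, apply the second part of \eqref{eq:high} to that factor and the crude bound to the others. If two of the $k_i$ equal $N$, these two factors contribute at most $\delta^N|H|_1\cdot\frac w\delta\beta_n(H)\le w|H|_1\beta_n(H)$, and we use the crude bound for the rest. In the remaining case \eqref{eq:low} gives $C\delta^l|H|_1$.

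(iii) The left side is at most $(2^jh)^{k+1}\psi(2^{-j})b_j(U)$. If $2^jh\ge1$, then $(2^jh)^N\psi(2^{-j})\le\psi(h)$. If $2^jh<1$, use $\psi(2^{-j})\le w(2^j\delta)^{-N}\le w\kappa_{n,j}$.
\end{proof}

\subsection{Estimates for one Euler step}

A {\it term of degree $m$ and order $l$} is an expression
\[
P(g,g')\,\Lambda\big(D^{k_1}G(y_1),\dots,D^{k_m}G(y_m)\big),\qquad k_1+\dots+k_m=l.
\]
Here $\Lambda$ is a fixed multilinear map. The factor $P$ is a monomial of weight $m$ in the coordinates of $g$ and $g'$, where a coordinate indexed by $\tau$ has weight $|\tau|$. Each $y_i$ equals either $y$ or $y^\lambda:=\Phi[\lambda G,g](y)$. We allow bounded coefficients depending on $\lambda\in[0,1]$. For example, $E[G,g](y)$ is a sum of terms of degree $m\in[1,N]$ and order $m-1$.

\begin{lem}(\textbf{structure of the defect})\label{lem:terms}
$\MD[G,g,g'](y)$ is the integral over $\lambda\in[0,1]$ of a finite sum of terms of degree $m\ge N+1$ and order $m-1$, with all $k_i\le2N$.

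Differentiation of a term never lowers the degree. Differentiation in $y$ raises the difference ``order minus degree'' by one. Differentiation in $(G,g,g')$, in a direction $(U,\dot g,\dot g')$, preserves this difference. It replaces either one factor $G$ by $U$, or one coordinate of $(g,g')$ by that of $(\dot g,\dot g')$.
\end{lem}

\begin{proof}
Both $\Phi[\lambda G,g]$ and $\Phi[\lambda G,g\star g']$ are polynomials of degree at most $N$ in $\lambda$. By \eqref{eq:butcher} and Taylor's formula,
\[
\MD[G,g,g'](y)=\frac1{N!}\int_0^1(1-\lambda)^N\,\partial_\lambda^{N+1}\big(E[\lambda G,g'](y^\lambda)\big)\,d\lambda .
\]
When $\partial_\lambda$ acts on an argument $y^\lambda$, it adds one derivative and a factor $\lambda^{|\tau|-1}g^\tau G_\tau(y)$. This raises degree and order by $|\tau|$. By induction, after $i$ differentiations we have terms of degree $m\ge i$ and order $m-1$, with coefficients proportional to $\lambda^{m-i}$. The other assertions follow in the same way from the chain rule.
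\end{proof}

For a decomposed field $F$ we need the following four functions of $y$:
\begin{align*}
\MA_n&:=DE[S_nF,g], & \MD_n&:=\MD[S_nF,g,g'],\\
\ML_n&:=E[S_{n+1}F,g]-E[S_nF,g], & \MJ_n&:=E[F,g]-E[S_nF,g].
\end{align*}

\begin{lem}(\textbf{one-step bounds})\label{lem:step}
Let $|F|_0\le B$ and $\eta_n:=\delta_n^\vt+\beta_n(F)$, so that $\sum_n\eta_n\lesssim1$. If $|g|\le h\le\delta_n$ and $|g'|\le\delta_n$, then
\[
\|\MA_n\|\lesssim\eta_n\frac h{\delta_n},\qquad\|\MD_n\|+\|\ML_n\|\lesssim2^{-n}\eta_n,\qquad
\|\MJ_n\|\lesssim2^{-n}\eta_n+\psi(h)\sum_{2^j\delta_n>1}b_j(F).
\]
\end{lem}

\begin{proof}
Write $\delta=\delta_n$ and $w=2^{-n}$. A term of $\MA_n$ has degree $m\ge1$ and order $m$. By Lemma \ref{lem:prod}(i) it is $\lesssim\frac h\delta(\delta^m+\frac w\delta\beta_n(F))$. A term of $\MD_n$ has degree $m\ge N+1$ and order $m-1$, so it is $\lesssim\delta^m+w\beta_n(F)$. The bounds on $\MA_n$ and $\MD_n$ now follow from \eqref{eq:delta}.

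By multilinearity, $\MJ_n$ is a sum over $j$ with $2^j\delta>1$ of terms of degree $m\le N$ of the following form. One distinguished factor is $D^kF_{(j)}$ with $k\le m-1$. The others are derivatives of $F$ or $S_nF$ of order at most $N-1$, and are bounded by $B$. Since $h^m\le h^{k+1}$, Lemma \ref{lem:prod}(iii) gives
\begin{equation}\label{eq:J}
\|\MJ_n\|\lesssim\sum_{2^j\delta>1}\big(\psi(h)+w\kappa_{n,j}\big)b_j(F).
\end{equation}
The same argument applies to $\ML_n$. There only indices with $1<2^j\delta\le2$ occur, and for them $\psi(h)\le w\le2w\kappa_{n,j}$.
\end{proof}

We now compare two sets of data. Given $\rho>0$, call $(g,\tilde g)$ an {\it $h$-pair} if
\[
|g|,|\tilde g|\le h\qquad\text{and}\qquad|g^\tau-\tilde g^\tau|\le\rho\,h^{|\tau|}\quad\text{for all }\tau\in\MT .
\]
A tilde on $\MA_n,\MD_n,\ML_n,\MJ_n$ means that $(F,g,g',y)$ is replaced by $(\tilde F,\tilde g,\tilde g',\tilde y)$. Put
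\[
\Omega(r):=r+\sum_jb_j(F)\min(2^jr,1).
\]
If $|F|_0<\infty$, this function is increasing and concave, with $\Omega(0+)=0$. For Littlewood--Paley blocks $\Omega\asymp\Omega_F$. By \eqref{eq:low},
\begin{equation}\label{eq:mod}
|D^kG(y)-D^kG(\tilde y)|\le2\,\Omega(|y-\tilde y|)\qquad\text{for }k\le N-1,\quad G\in\{F,S_nF\}.
\end{equation}

\begin{lem}(\textbf{one-step differences})\label{lem:diff}
Let $|F|_0,|\tilde F|_0\le B$ and $|F-\tilde F|_0\le\rho\le r$. There are numbers $\xi_n\ge0$ with $\sum_n\xi_n\lesssim\Omega(r)$ and the following property. If $h\le\delta_n$, $(g,\tilde g)$ is an $h$-pair, $(g',\tilde g')$ is a $\delta_n$-pair and $|y-\tilde y|\le r$, then
\begin{gather*}
|\MA_n-\tilde\MA_n|\le\xi_n,\qquad|\MD_n-\tilde\MD_n|+|\ML_n-\tilde\ML_n|\le2^{-n}\xi_n,\\
|\MJ_n-\tilde\MJ_n|\le2^{-n}\xi_n+C\psi(h)\,\Omega(r).
\end{gather*}
Moreover,
\begin{equation}\label{eq:Ediff}
\big|E[S_nF,g](y)-E[S_n\tilde F,\tilde g](\tilde y)\big|\lesssim\min\big(h\,\Omega(r),\ rh/\delta_n\big).
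\end{equation}
\end{lem}

\begin{proof}
Let $H$ have the blocks $F_{(j)}$ for $2^jr\le1$, and zero blocks otherwise. Then
\begin{equation}\label{eq:K}
|F-H|_0+r|H|_1\le\Omega(r),\qquad|\tilde F-H|_0\le\Omega(r).
\end{equation}
Set $\bar\eta_n:=\delta_n^\vt+\beta_n(F)+\beta_n(\tilde F)$ and
\[
\xi_n:=C\big(\beta_n(F-H)+\beta_n(\tilde F-H)+r\alpha_n(H)+\Omega(r)\bar\eta_n\big).
\]
By \eqref{eq:sum} and \eqref{eq:K}, $\sum_n\xi_n\lesssim\Omega(r)$. We join the two sets of data by three straight segments,
\[
(F,g,g',y)\longrightarrow(H,g,g',y)\longrightarrow(H,g,g',\tilde y)\longrightarrow(\tilde F,\tilde g,\tilde g',\tilde y),
\]
and bound the derivative along each of them. The point $y$ thus moves only while the field is $H$. Write $\delta=\delta_n$ and $w=2^{-n}$.

{\it First and third segment.} The field moves in the direction $U=H-F$ or $U=\tilde F-H$. The intermediate fields $G$ satisfy $|G|_0\le B$ and $\beta_n(G)\le\bar\eta_n$. The intermediate group elements keep their size bounds. By Lemma \ref{lem:terms}, the derivative consists of terms of the kinds estimated in Lemma \ref{lem:step}, each with one replacement. Replacing a coordinate by its increment gains a factor $\rho$. If a factor is replaced by $U$, we use Lemma \ref{lem:prod}(i) for $\MA_n$ and $\MD_n$. In \eqref{eq:J} this replacement turns $b_j$ into $b_j(U)$ or into $|U|_0b_j(G)$. So with
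\[
\xi'_n:=\beta_n(U)+(|U|_0+\rho)\bar\eta_n,
\]
the derivative is $\lesssim\xi_n'$ for $\MA_n$, it is $\lesssim w\xi'_n$ for $\MD_n$ and $\ML_n$, and it is $\lesssim w\xi'_n+\psi(h)(|U|_0+\rho)$ for $\MJ_n$.

{\it Second segment.} Put $\xi''_n:=\alpha_n(H)+|H|_1\bar\eta_n$. The terms of $D\MA_n$ have degree $m\ge1$ and order $m+1$. Those of $D\MD_n$ have degree $m\ge N+1$ and order $m$. Lemma \ref{lem:prod}(ii) and \eqref{eq:delta} give
\[
\|D\MA_n\|\lesssim\delta^{-1}\big(\delta^2|H|_1+w\xi''_n\big)\lesssim\xi''_n,\qquad
\|D\MD_n\|\lesssim\delta^{N+1}|H|_1+w\xi''_n\lesssim w\xi''_n .
\]
In $\MJ_n$ and $\ML_n$ the derivative may fall on the distinguished factor. By Lemma \ref{lem:prod}(iii) this turns $b_j$ into $2^jb_j(H)$ in \eqref{eq:J}. Otherwise it falls on another factor, which then has order at most $N$ and is bounded by $|H|_1$. Hence $\|D\ML_n\|\lesssim w\xi''_n$ and $\|D\MJ_n\|\lesssim w\xi''_n+\psi(h)|H|_1$. Multiply these bounds by $r$, add the three contributions, and use \eqref{eq:K}. This proves the first three estimates.

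For \eqref{eq:Ediff}, changing $(F,g)$ into $(\tilde F,\tilde g)$ costs $Ch\rho$, by \eqref{eq:low}. Changing $y$ into $\tilde y$ costs at most $Ch\Omega(r)$ by \eqref{eq:mod}, and also at most $Crh/\delta_n$ by Lemma \ref{lem:step}.
\end{proof}

\section{Differential equations at critical regularity}\label{sec:rde}

\subsection{Discrete schemes}

Let $\omega$ be a control on $\{0,\dots,K\}$ with $\omega(0,K)\le1$. Let $\BX_0,\dots,\BX_K\in\BG$ satisfy $|\BX_{s,t}|\le\varphi(\omega(s,t))$, and let $|F|_0\le B$. We study the Euler scheme with errors $\zeta_k\in\R^e$,
\begin{equation}\label{eq:scheme}
y_{k+1}=\Phi[F,\BX_{k,k+1}](y_k)+\zeta_k .
\end{equation}
For $\omega(s,t)\le2^{-n}$, its remainder at scale $n$ is
\[
R^n_{s,t}:=y_t-\Phi[S_nF,\BX_{s,t}](y_s).
\]
From $\BX_{s,t}=\BX_{s,u}\star\BX_{u,t}$ and the definitions we obtain
\begin{equation}\label{eq:ids}
\begin{aligned}
R^n_{s,t}&=(I+M)R^n_{s,u}+R^n_{u,t}+\MD_n(y_s), && (g,g')=(\BX_{s,u},\BX_{u,t}),\\
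R^n_{s,t}&=R^{n+1}_{s,t}+\ML_n(y_s), && g=\BX_{s,t},\\
R^n_{k,k+1}&=\zeta_k+\MJ_n(y_k), && g=\BX_{k,k+1}.
\end{aligned}
\end{equation}
Here $M$ is the average of $\MA_n$, with $g=\BX_{u,t}$, over the segment from $\Phi[S_nF,\BX_{s,u}](y_s)$ to $y_u$.

Set $\vep_n:=\sum_{i\ge n}\eta_i+\sum_{2^j\delta_n>1}b_j(F)$, and $\vep(w):=\vep_n$ for $2^{-n-1}<w\le2^{-n}$. Then $\vep$ is nondecreasing, $\vep\lesssim1$ and $\vep(0+)=0$.

\begin{prop}(\textbf{a priori estimate})\label{prop:apriori}
We have $|R^n_{s,t}|\lesssim2^{-n}\vep_n+\sum_{s\le k<t}|\zeta_k|$. For all $s<t$, with $\omega=\omega(s,t)$,
\[
\big|y_t-\Phi[F,\BX_{s,t}](y_s)\big|\lesssim\omega\,\vep(\omega)+\sum_{s\le k<t}|\zeta_k|,\qquad
|y_{s,t}|\lesssim\varphi(\omega)+\sum_{s\le k<t}|\zeta_k| .
\]
\end{prop}

\begin{proof}
Fix $n_0$. By \eqref{eq:ids} and Lemma \ref{lem:step}, Lemma \ref{lem:sew} applies to $|R^n_{s,t}|$, $n\ge n_0$. Both sequences are taken to be $C\eta_n$, and
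\[
m_k=|\zeta_k|+C\omega(k,k+1)\sum_{2^j\delta_{n_0}>1}b_j(F).
\]
At $n=n_0$ this is the first claim. For the second, choose $n$ with $2^{-n-1}<\omega\le2^{-n}$ and add the bound on $\MJ_n$. The third follows because $\|E[F,\BX_{s,t}]\|\lesssim\varphi(\omega)$ and $\omega\le\varphi(\omega)$.
\end{proof}

\begin{prop}(\textbf{comparison of two schemes})\label{prop:comp}
Let $\tilde y$ be a second scheme, with data $\tilde F,\tBX,\tilde\zeta$, where $|\tilde F|_0\le B$. Assume that each $(\BX_{s,t},\tBX_{s,t})$ is a $\varphi(\omega(s,t))$-pair, and that
\[
|y_0-\tilde y_0|\le\rho,\qquad|F-\tilde F|_0\le\rho,\qquad|\zeta_k|+|\tilde\zeta_k|\le\min(\rho,1)\,\omega(k,k+1).
\]
Then there is $m\ge\rho$ such that $z:=y-\tilde y$ satisfies
\[
\int_\rho^m\frac{dr}{\Omega(r)}\lesssim1,\qquad|z_{s,t}|\lesssim\varphi(\omega(s,t))\,\Omega(m)\quad\text{for all }s<t .
\]
\end{prop}

\begin{proof}
Fix $s<t$ and $r\ge\rho$ with $|z_k|\le r$ for $s\le k<t$. On subintervals of $[s,t]$, subtract the identities \eqref{eq:ids} for the two schemes. In the first identity we write
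\[
(I+M)R^n-(I+\tilde M)\tilde R^n=(I+M)(R^n-\tilde R^n)+(M-\tilde M)\tilde R^n .
\]
By Proposition \ref{prop:apriori}, $|\tilde R^n|\lesssim2^{-n}$. Only points $y_k,\tilde y_k$ with $k<t$ enter $M,\MD_n,\ML_n,\MJ_n$ and their tilded versions. By \eqref{eq:Ediff}, corresponding points of the segments defining $M$ and $\tilde M$ are at distance at most $Cr$. We apply Lemma \ref{lem:diff} with $Cr$ in place of $r$, noting that $\Omega(Cr)\le C\Omega(r)$. It shows that $|R^n-\tilde R^n|$ satisfies the hypotheses of Lemma \ref{lem:sew}, with the sequences $C\eta_n$ and $C\xi_n$ and with $m_k=C\omega(k,k+1)\Omega(r)$. Thus $|R^n_{s,t}-\tilde R^n_{s,t}|\lesssim2^{-n}\Omega(r)$.

Write $\omega=\omega(s,t)$ and $h=\varphi(\omega)$. Adding \eqref{eq:Ediff}, we get
\begin{equation}\label{eq:z}
|z_{s,t}|\le C_1\Big(2^{-n}\Omega(r)+\min\big(h\,\Omega(r),\ rh/\delta_n\big)\Big)\qquad\text{for every $n\ge0$ with }\omega\le2^{-n}.
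\end{equation}
The largest such $n$ gives
\begin{equation}\label{eq:zA}
|z_{s,t}|\lesssim h\,\Omega(r).
\end{equation}
Next fix $C_2\ge1$ with $C_1C_2^{-1/q}\le1/4$. If $C_2\omega\le1$, take the largest $n$ with $C_2\omega\le2^{-n}$. Then $h/\delta_n\le C_2^{-1/q}$ and $2^{-n}\le2C_2\omega$, so \eqref{eq:z} gives
\[
|z_{s,t}|\le r/4+C\omega\,\Omega(r).
\]
If $C_2\omega>1$, the same bound follows from \eqref{eq:zA}. Lemma \ref{lem:osgood} now provides $m$, and \eqref{eq:zA} with $r=2m$ finishes the proof.
\end{proof}

\subsection{Existence}

We use Davie's notion of solution. To accommodate jumps, limits are taken along refinements of partitions, as in \cite{FZ18}.

\begin{defi}(\textbf{solution})\label{def:sol}
Let $F\in C_b^{N-1}$. For $Y:[0,T]\to\R^e$ put $R^Y_{s,t}:=Y_t-\Phi[F,\BX_{s,t}](Y_s)$. We say that $Y$ solves \eqref{eq:rde} if for every $\epsilon>0$ there is a partition all of whose refinements $\op$ satisfy $\sum_{[s,t]\in\op}|R^Y_{s,t}|\le\epsilon$.
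\end{defi}

\begin{rem}\label{rem:sol}
The definition does not involve $\psi$ and is invariant under time changes. It forces $R^Y_{s,t}\to0$ when one endpoint tends to the other, fixed, endpoint. So $Y$ is right- or left-continuous wherever $\BX$ is. On an interval where $\BX$ is the lift of a piecewise linear path, the trees with $|\tau|\ge2$ contribute $O(|t-s|^2)$. The solutions there are exactly the classical ones.
\end{rem}

The following normalisation lets us treat large and small jumps together. Let $L\ge1$, $\|\BX\|_\psi,\|\tBX\|_\psi\le L$ and $\|\BX;\tBX\|_\psi\le\rho$. Let $V(t)$ be the supremum, over partitions $\op$ of $[0,t]$, of
\[
\sum_{[s,u]\in\op}\Big(\psi(|\BX_{s,u}|/L)+\psi(|\tBX_{s,u}|/L)+\sum_{\tau\in\MT}\psi\big((|\BX^\tau_{s,u}-\tBX^\tau_{s,u}|/\rho)^{1/|\tau|}\big)\Big).
\]
Then $V(T)\le C_0:=2+\#\MT$, and $V(u)-V(s)$ dominates the summand for $[s,u]$. Put $\lambda:=4C_0L$. Multiply the vector fields by $\lambda$ and the $\tau$-coordinates of the drivers by $\lambda^{-|\tau|}$. This changes neither the Euler steps nor the solutions. Let $v(t):=V(t)/(4C_0)+t/(4T)$. Since $\varphi(w)/c\le\varphi(w/c)$ for $c\ge1$, the new data satisfy
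\begin{equation}\label{eq:norm}
\omega(0,T)\le\tfrac12,\qquad(\BX_{s,t},\tBX_{s,t})\text{ is a $\varphi(\omega(s,t))$-pair for all }s<t .
\end{equation}
If there is only one driver, we take $\tBX=\BX$.

\begin{thm}(\textbf{existence})\label{thm:exist}
Let $F$ have a decomposition with $|F|_0\le B$; every $F\in\MB^0_\psi$ has one for some $B$. Let $\|\BX\|_\psi\le L$. Then \eqref{eq:rde} has a solution on $[0,T]$ for every initial value. Every solution satisfies $\|Y\|_\psi\le C(N,q,d,e,B,L)$. Under \eqref{eq:norm}, every solution satisfies
\begin{equation}\label{eq:local}
|R^Y_{s,t}|\lesssim\omega(s,t)\,\vep(\omega(s,t)).
\end{equation}
\end{thm}

\begin{proof}
Assume \eqref{eq:norm}. The restriction of a solution to a fine partition through $s$ and $t$ is a scheme \eqref{eq:scheme} with $\sum|\zeta_k|$ as small as we like. Proposition \ref{prop:apriori} therefore gives \eqref{eq:local} and $|Y_{s,t}|\lesssim\varphi(\omega(s,t))$. The latter bounds $\|Y\|_\psi$.

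To construct a solution, let $y=y^\op$ be the scheme on a partition $\op$ with $\zeta=0$. Let $s<t$ be points of $\op$. Let $s'$ be the successor of $s$ and $t'$ the predecessor of $t$. Abbreviating $\Phi_{s,t}=\Phi[F,\BX_{s,t}]$, we have
\[
y_t-\Phi_{s,t}(y_s)=y_{s',t}+(\Phi_{s,s'}-\Phi_{s,t})(y_s)=\Phi_{t',t}(y_{t'})-\Phi_{s,t}(y_s).
\]
The group law gives $|\BX^\tau_{s,t}-\BX^\tau_{s,s'}|\lesssim\varphi(\omega(s',t))$ and $|\BX^\tau_{s,t}-\BX^\tau_{t',t}|\lesssim\varphi(\omega(s,t'))$. Put $\varpi:=\Omega\circ\varphi$, so that $\varpi(0+)=0$. By Proposition \ref{prop:apriori} and \eqref{eq:mod},
\begin{equation}\label{eq:three}
|y_t-\Phi_{s,t}(y_s)|\lesssim\min\Big(\omega(s,t)\,\vep(\omega(s,t)),\ \varpi(\omega(s+,t)),\ \varpi(\omega(s,t-))\Big).
\end{equation}
Extend $y^\op$ by the value $y_0$ off $\op$. These functions are uniformly bounded and form a net under refinement. By Tychonoff's theorem a subnet converges pointwise to some $Y$, and $R^Y_{s,t}$ obeys \eqref{eq:three} for all $s<t$.

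Let $\epsilon\in(0,1)$. As $v$ is monotone, there is a partition $\op_0$ with $\omega(a+,b-)\le\epsilon$ for all $[a,b]\in\op_0$. Next to each point $a\in\op_0$, add points $a'<a<a''$ (on one side only if $a\in\{0,T\}$) with
\[
\varpi(\omega(a',a-))+\varpi(\omega(a+,a''))\le\epsilon/\#\op_0 .
\]
Consider any refinement of the resulting partition. Its intervals with an endpoint in $\op_0$ contribute $\lesssim\epsilon$ to $\sum|R^Y_{s,t}|$. All other intervals have $\omega(s,t)\le\epsilon$, and together they contribute $\lesssim\vep(\epsilon)$. So $Y$ is a solution.
\end{proof}

\begin{rem}
Let $\psi(h)=h^p$ and $F\in C_b^{N+1}$. By the local estimate for the rough integral in \cite[Sec.~4]{FZ18}, the solution constructed there has $|R^Y_{s,t}|$ bounded by a finite sum of terms $C\omega(s,t-)^a\omega(s+,t)^b$, for a suitable $\omega$, with $a,b>0$ and $a+b>1$. The last paragraph of the proof shows that it satisfies Definition \ref{def:sol}. By Corollary \ref{cor:wp} below, the two notions of solution then agree.
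\end{rem}

\subsection{Uniqueness and stability}

\begin{thm}(\textbf{modulus of continuity of the solution map})\label{thm:stab}
Let $\|F\|_{(0)},\|\tilde F\|_{(0)}\le B$ and $\|\BX\|_\psi,\|\tBX\|_\psi\le L$. Let $Y$ and $\tilde Y$ be any solutions for the data $(F,\BX)$ and $(\tilde F,\tBX)$. Suppose that $\rho>0$ and
\[
|Y_0-\tilde Y_0|+\|\BX;\tBX\|_\psi+\|F-\tilde F\|_{(0)}\le\rho .
\]
Then $D:=|Y_0-\tilde Y_0|+\|Y-\tilde Y\|_\psi$ satisfies
\begin{equation}\label{eq:stab}
\int_\rho^{\max(D,\rho)}\frac{dr}{\Omega_F(r)}\le C(N,q,d,e,B,L).
\end{equation}
\end{thm}

\begin{proof}
Use Littlewood--Paley blocks. Since $\Omega_F(r)\ge r$, multiplying $\rho$ by a constant changes the integral by at most a constant. So we may assume \eqref{eq:norm} and $|F-\tilde F|_0\le\rho$, and replace $\Omega_F$ by $\Omega$.

Given a partition $\op$, choose a refinement on which the errors $\zeta_k,\tilde\zeta_k$ of $Y,\tilde Y$ satisfy $\sum(|\zeta_k|+|\tilde\zeta_k|)\le\frac12\min(\rho,1)$. Increase $\omega(k,k+1)$ by $(|\zeta_k|+|\tilde\zeta_k|)/\min(\rho,1)$. Then Proposition \ref{prop:comp} applies. Its number $m$ is at most the number $m_*$ defined by $\int_\rho^{m_*}dr/\Omega(r)=C$. This $m_*$ is finite and does not depend on $\op$. Hence
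\[
\sum_{[s,t]\in\op}\psi\Big(\frac{|Y_{s,t}-\tilde Y_{s,t}|}{C\Omega(m_*)}\Big)\le1 .
\]
It follows that $D\le m_*+C\Omega(m_*)$. Finally $\int_{m_*}^{m_*+C\Omega(m_*)}dr/\Omega(r)\le C$, because $\Omega$ increases.
\end{proof}

\begin{coro}(\textbf{Osgood and Lipschitz theorems})\label{cor:wp}
If $F$ is $\psi$-Osgood, then \eqref{eq:rde} has exactly one solution for every $\psi$-rough path and every initial value. Moreover $D\to0$ as $\rho\to0$, uniformly over the other data in Theorem \ref{thm:stab}. If $F\in\MB^1_\psi$, then
\[
D\le\rho\,\exp\big(C(1+\|F\|_{(1)})\big).
\]
\end{coro}

\begin{proof}
The first two claims follow by letting $\rho\to0$ in \eqref{eq:stab}. For the last, use $\Omega_F(r)\le(1+\|F\|_{(1)})r$.
\end{proof}

\begin{example}
If $\psi(h)=h^p$ and $F\in B^p_{\infty,\infty}$, then $\Omega_F(r)=O(r\log\frac1r)$ near $0$. So \eqref{eq:stab} gives $D\le\rho^{\,c}$ for small $\rho$, with $c>0$ depending on $F$, $B$ and $L$.

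The It\^o and Stratonovich lifts of Brownian motion almost surely have finite $\psi$-variation for a gauge with $\psi(h)\asymp h^2/\log\log\frac1h$ near $0$; see \cite{Dav08} and \cite[Ch.~13]{FV10}. For this gauge, every $F\in B^2_{\infty,\infty}$ has $\Omega_F(r)=O(r\log\frac1r\log\log\frac1r)$. Outside a single null set, \eqref{eq:rde} is therefore well posed for all such $F$. This extends Davie's result from $Lip^2$ to the Zygmund class.
\end{example}

\section{Skorokhod stability and random RDEs}\label{sec:limit}

For c\`adl\`ag rough paths we use the uniform and Skorokhod metrics
\[
\|\BX;\tBX\|_\infty:=\max_{\tau\in\MT}\sup_{s<t}|\BX^\tau_{s,t}-\tBX^\tau_{s,t}|,\qquad
\inf_\lambda\max\Big(\sup_t|\lambda(t)-t|,\ \|\BX\circ\lambda;\tBX\|_\infty\Big),
\]
where $\lambda$ runs over the increasing bijections of $[0,T]$. Solutions carry the usual uniform and Skorokhod metrics. Let $\MK_L$ be the set of c\`adl\`ag $\BX$ with $\|\BX\|_\psi\le L$. It is closed for both metrics, because the norm is lower semicontinuous under pointwise convergence and invariant under time changes.

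In \cite{FZ18} one passes from uniform convergence to convergence in $p'$-variation for some $p'>p$. At critical regularity the equation need not be well posed for any such $p'$. We therefore smooth the vector field first.

\begin{thm}(\textbf{continuity under uniform bounds})\label{thm:cont}
Let $F$ be $\psi$-Osgood. For every $L$, the map $(Y_0,\BX)\mapsto Y$ is uniformly continuous on $\R^e\times\MK_L$, both for the uniform and for the Skorokhod metrics.
\end{thm}

\begin{proof}
The fields $F^m:=\sum_{j\le m}\Delta_jF$ converge to $F$ in $\MB^0_\psi$. By Corollary \ref{cor:wp}, their solution maps converge to that of $F$, uniformly on $\R^e\times\MK_L$. It is therefore enough to treat $F^m$.

Fix $q'\in(q,N+1)$ and the gauge $\psi'(h)=h^{q'}$. As $F^m$ has finitely many nonzero blocks, it lies in $\MB^1_{\psi'}$. So its solution map is Lipschitz for $\|\cdot\,;\cdot\|_{\psi'}$ on bounded sets. Since $h^q\le\psi(h)$ on $[0,1]$, the elements of $\MK_L$ have $q$-variation, and hence $q'$-variation, at most $L$. Interpolation gives, on $\MK_L$,
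\[
\|\BX;\tBX\|_{\psi'}\le C_L\,\|\BX;\tBX\|_\infty^{1-q/q'}.
\]
This settles the uniform metric. The Skorokhod case follows, since time changes preserve $\MK_L$ and commute with the solution map.
\end{proof}

\begin{thm}(\textbf{limit theorem for random RDEs})\label{thm:random}
Let $F$ be $\psi$-Osgood. Consider random initial values and random c\`adl\`ag rough paths such that $(Y^n_0,\BX^n)\to(Y_0,\BX)$ in law, or in probability, for the uniform or the Skorokhod metric. Assume that $\{\|\BX^n\|_\psi\}$ is tight. Then $\|\BX\|_\psi<\infty$ almost surely, the solutions $Y^n$ converge to the solution $Y$ in the same sense, and $\{\|Y^n\|_\psi\}$ is tight.
\end{thm}

\begin{proof}
Given $\epsilon>0$, choose $L$ with $P(\BX^n\notin\MK_L)\le\epsilon$ for all $n$. As $\MK_L$ is closed, also $P(\BX\notin\MK_L)\le\epsilon$. Convergence in probability now follows from Theorem \ref{thm:cont}.

For convergence in law, let $\Theta$ be a continuous functional of the solution with $|\Theta|\le1$. As a function of the data, $\Theta(Y)$ is continuous on the closed set $\R^e\times\MK_L$. By Tietze's theorem this restriction has a continuous extension bounded by $1$. Hence $\limsup_n|\mathbb E\Theta(Y^n)-\mathbb E\Theta(Y)|\le4\epsilon$. Tightness of $\|Y^n\|_\psi$ follows from Theorem \ref{thm:exist}.
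\end{proof}

\begin{rem}
For $\psi(h)=h^p$, interpolation upgrades the conclusion to the $p'$-variation metrics, for any $p'>p$. Thus \cite[Thm.~6.1]{FZ18} holds with $C_b^{[p]+1}$ replaced by the Osgood condition.
\end{rem}

\section{Optimality}\label{sec:opt}

Let $\mu:(0,1]\to(0,\infty)$ be continuous, with $\mu(h)\asymp\mu(h')$ whenever $\frac12\le h/h'\le2$, and with $\int_0^1\mu(h)\,dh/h<\infty$. The first condition makes the class
\[
\MC^\mu:=\big\{F:\ \sup_j\|\Delta_jF\|/\mu(2^{-j})<\infty\big\}
\]
independent of the choice of $(\Delta_j)$. The second makes its elements bounded and continuous. In this section constants may depend on $\psi$ and $\mu$. The constructions take place in dimension $d=e=2$.

\subsection{Nested commutator loops}

Let $J:=3\cdot2^N-2$. Fix an odd integer $Q\ge J$ with $\pi^N/(Q^\vt-1)\le\frac12$, and put
\[
h_k:=Q^{-k},\qquad w_k:=\psi(h_k),\qquad\mu_k:=\mu(h_k),\qquad\phi_k(x):=\cos(\pi x/h_k).
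\]
We write $\bg$ for the lift to $\BG$ of a piecewise linear path $\gamma=(\gamma^1,\gamma^2)$ by iterated integration. Let $\|g\|_{cc}$ be the infimum of the lengths of the piecewise linear paths whose lift has total increment $g$. It is subadditive and symmetric, and $|g|\le\|g\|_{cc}$. Given a constant $C_*$, a {\it loop of duration $T$} is a piecewise linear path $\gamma:[0,T]\to\R^2$ with
\begin{equation}\label{eq:loop}
\gamma_0=0,\qquad\bg_{0,T}=\mathbf 1,\qquad\|\bg_{s,t}\|_{cc}\le C_*\varphi(t-s).
\end{equation}
Multiplying $\gamma^2$ by a number in $[0,1]$ preserves \eqref{eq:loop}.

Each loop returns to the identity of $\BG$. Any concatenation of loops therefore satisfies $|\BX_{s,t}|\le2C_*\varphi(t-s)$. This includes infinite concatenations which accumulate at time $0$. If the total duration is $T$, it follows that $\|\BX\|_\psi\le2C_*\max(1,T)$.

\begin{lem}(\textbf{a loop resonating at all scales})\label{lem:loop}
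There is $C_*$ with the following property. Let $T\in(0,1]$, $k_0:=\min\{k:Jw_k\le T\}$ and $K\ge k_0$. Then there is a loop of duration $T$ for which $I_l:=\int_0^T\phi_l(\gamma^1)\,d\gamma^2$ satisfies
\[
|I_l|\le\frac T{2J}\frac{h_l}{w_l}\quad(l<k_0),\qquad I_l\ge\frac T{2J}\frac{h_l}{w_l}\quad(k_0\le l\le K),\qquad I_l\ge0\quad(l>K).
\]
\end{lem}

\begin{proof}
{\it Step 1: commutators.} Let $\mathsf a$ and $\mathsf b$ be steps of length $h_k$ in the first and second coordinate direction. Define paths $\mathsf c_0:=\mathsf b$ and $\mathsf c_{i+1}:=\mathsf a\,\mathsf c_i\,\mathsf a^{-1}\mathsf c_i^{-1}$, where the inverse is the reversed path. Then $\mathsf c_N$ has $J$ steps. Its lift has trivial total increment, because $\BG$ is nilpotent of step $N$. If it starts at a point with first coordinate $x$, induction gives
\[
\int_{\mathsf c_N}\phi(\gamma^1)\,d\gamma^2=h_k\,(\nabla^N\phi)(x),\qquad\nabla\phi(x):=\phi(x+h_k)-\phi(x).
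\]
Suppose that $x=ih_k$ with $i\in\mathbb Z$. Since $Q$ is odd, $\phi_l(ih_k)=(-1)^i$ for all $l\ge k$, and so $\nabla^N\phi_l(x)=(-1)^{i+N}2^N$. If $i+N$ is odd, we reflect the second coordinate of $\mathsf c_N$. We call the resulting path a {\it $k$-commutator}. Along it,
\begin{equation}\label{eq:comm}
\int\phi_l(\gamma^1)\,d\gamma^2=2^Nh_k\quad(l\ge k),\qquad\Big|\int\phi_l(\gamma^1)\,d\gamma^2\Big|\le h_k\Big(\frac{\pi h_k}{h_l}\Big)^N\quad(l<k).
\end{equation}

{\it Step 2: nesting.} For $k_0\le k\le K$ we build a path of generation $k$. It consists of $M_k$ steps of the lattice $h_k\mathbb Z^2$, each of duration $T/M_k$, where
\begin{equation}\label{eq:dur}
w_k\le T/M_k\le2w_k .
\end{equation}
Generation $k_0$ consists of $\lfloor T/(Jw_{k_0})\rfloor$ successive $k_0$-commutators at the origin. To pass from generation $k-1$ to generation $k$, replace each step by $\nu_k$ successive $k$-commutators at its starting point, followed by the same step cut into $Q$ pieces. Thus $M_k=M_{k-1}(Q+J\nu_k)$. We take $\nu_k\ge0$ maximal subject to $T/M_k\ge w_k$. This is possible since $w_{k-1}\ge Qw_k$. Maximality gives $T/M_k\le(1+J/Q)w_k$, so \eqref{eq:dur} holds. In particular $M_k/M_{k-1}\le2Q^q$. Let $\gamma$ be generation $K$.

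{\it Step 3: regularity.} Inserting a commutator does not change the total increment of the lift. So $\bg_{0,T}=\mathbf 1$, and over the time interval of a step of generation $k$ the increment of $\bg$ is that of the straight step. If $t$ lies in such an interval and $u$ is its left endpoint, then
\[
\|\bg_{u,t}\|_{cc}\le\sum_{k<i\le K}2Q^qh_i+h_K\le Ch_k .
\]
Suppose that $w_{k+1}<t-s\le w_k$ with $k_0\le k<K$. Then $[s,t]$ is covered by two adjacent intervals of generation $k$. Hence $\|\bg_{s,t}\|_{cc}\le Ch_k\le CQ\varphi(t-s)$. If $t-s>w_{k_0}$, we use that $\bg$ returns to $\mathbf 1$ after every $J$ steps of generation $k_0$. This gives $\|\bg_{s,t}\|_{cc}\le Ch_{k_0}\le C\varphi(t-s)$. If $t-s\le w_K$, the length of $\gamma$ on $[s,t]$ is at most $(t-s)h_K/w_K\le\varphi(t-s)$, because $\psi(h)/h$ is nondecreasing. This proves \eqref{eq:loop}.

{\it Step 4: the integrals.} Let $\ell_k:=M_kh_k$ be the length of generation $k$, and put $\ell_{k_0-1}:=0$. By \eqref{eq:dur}, $\frac12Th_k/w_k\le\ell_k\le Th_k/w_k$. The number of $k$-commutators inserted is $(\ell_k-\ell_{k-1})/(Jh_k)$, and $I_l$ is the sum of the integrals \eqref{eq:comm} over all inserted commutators. For $l\ge k_0$, those with $k\le l$ contribute exactly $2^N\ell_{\min(l,K)}/J$. For $k_0\le l\le K$ this is at least $Th_l/(Jw_l)$. Since $w_k\ge w_l(h_k/h_l)^q$ for $k>l$, the commutators with $k>l$ contribute in absolute value at most
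\[
\frac1J\sum_{k>l}\frac{Th_k}{w_k}\Big(\frac{\pi h_k}{h_l}\Big)^N\le\frac{\pi^N}J\,\frac{Th_l}{w_l}\sum_{k>l}\Big(\frac{h_k}{h_l}\Big)^\vt\le\frac T{2J}\frac{h_l}{w_l}.
\]
For $l>K$ there are no such commutators. The three bounds follow.
\end{proof}

\subsection{Separation of solutions}

We write $Y=(x,z)$ and take
\begin{equation}\label{eq:field}
F_1:=(1,0),\qquad F_2:=(0,f),\qquad f(x,z):=\sum_{k\ge0}\mu_k\,\phi_k(x)\tanh(z/h_k).
\end{equation}
Then $F\in\MC^\mu$. Indeed, the $k$-th summand has frequency $\pi/h_k$ in $x$, so $\Delta_j$ annihilates it unless $2^jh_k\ge1$. In that case Bernstein's inequality bounds its $j$-th block by $C_M\mu_k(2^jh_k)^{-M}$, for any $M$. The doubling property gives $\mu_k\le C(2^jh_k)^{M_0}\mu(2^{-j})$ for some $M_0$. Take $M>M_0$ and sum over $k$.

Since $f(x,0)=0$, the path $(X^1,0)$ is always a solution. For $r\le1$ we have
\[
\Omega_\mu(r)\asymp\Omega_*(r):=\sum_{k\ge0}\frac{\mu_k}{w_k}\min(r,h_k).
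\]
Likewise, \eqref{E} is equivalent to $\sum_k\mu_kh_k/w_k<\infty$, and \eqref{L} to $\sum_k\mu_k/w_k<\infty$.

\begin{lem}(\textbf{growth at the Osgood rate})\label{lem:grow}
Assume that \eqref{E} holds and \eqref{L} fails. There are $c_0,r_0>0$ such that, for each $r\in(0,r_0]$, some loop of duration $T:=r/\Omega_*(r)\le1$ drives a solution of \eqref{eq:rde}, with $F$ as in \eqref{eq:field}, from $(0,r)$ to $(0,(1+c_0)r)$.
\end{lem}

\begin{proof}
{\it Step 1: the frozen equation.} As \eqref{L} fails, $T\to0$ and $k_0\to\infty$ when $r\to0$. By the definition of $k_0$ we have $T<Jw_{k_0-1}\le Jh_{k_0-1}$. So \eqref{E} and dominated convergence give
\[
T\sum_{k<k_0}\frac{\mu_k}{w_k}\min(r,h_k)\le Jr\sum_{k<k_0}\frac{\mu_kh_k}{w_k}\,Q^{k+1-k_0}=o(r).
\]
Choose $r_0$ so that $T\le1$ and this quantity is at most $r/8$ for $r\le r_0$. Given $r$, choose $K$ so that the indices $k>K$ also contribute at most $r/8$ to $T\Omega_*(r)=r$. Let $\gamma$ be the loop of Lemma \ref{lem:loop}. Since $\frac12\min(r,h)\le h\tanh(r/h)\le\min(r,h)$,
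\begin{equation}\label{eq:frozen}
\mathcal I:=\int_0^Tf(\gamma^1,r)\,d\gamma^2\ge\frac1{2J}\Big(\frac12\cdot\frac{3r}4-\frac r8\Big)=\frac r{8J}.
\end{equation}

{\it Step 2: rescaling.} We shall drive the equation by $(\gamma^1,\epsilon\gamma^2)$ with $\epsilon\in(0,1]$ small, and must control the nonlinear error uniformly in $r$. Put
\[
\delta:=\varphi(T),\qquad\hat\gamma:=\gamma/\delta,\qquad\hat\psi(h):=\psi(\delta h)/T .
\]
Then $\hat\psi$ is a gauge with the same $N$ and $q$, and $\|\hat\bg\|_{\hat\psi}\le C_*$. Writing $z=r(1+\epsilon u)$, the equation becomes
\begin{equation}\label{eq:u}
du=\sum_k\phi_k(\delta\hat\gamma^1)\,f_k(1+\epsilon u)\,d\hat\gamma^2,\qquad u_0=0,\qquad f_k(y):=\frac{\delta\mu_k}r\tanh\Big(\frac{ry}{h_k}\Big).
\end{equation}
On $[\frac12,\frac32]$, the function $f_k$ and its derivatives up to any fixed order are bounded by $C\theta_k$, where $\theta_k:=\delta\mu_kr^{-1}\min(1,r/h_k)$.

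Consider any function $\sum_k\phi_k(\delta x)V_k(u)$ with $\|V_k\|_{C^{2N+1}}\le C\theta_k$. Assign the summands with $h_k\ge\delta$ to block $0$, and those with $2^{j-1}<\delta/h_k\le2^j$ to block $j\ge1$. For the gauge $\hat\psi$, this decomposition has norm
\begin{equation}\label{eq:resc}
|\cdot|_0\lesssim\sum_{h_k\ge\delta}\theta_k+\sum_{h_k<\delta}\theta_k\,\frac{h_k/\delta}{\hat\psi(h_k/\delta)}\le\sum_k\mu_k+\frac Tr\,\Omega_*(r)\lesssim1 .
\end{equation}

{\it Step 3: two a priori bounds.} Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. In \eqref{eq:u}, replace $f_k(1+\epsilon u)$ by $V_k(u):=\chi(4\epsilon u)f_k(1+\epsilon u)$. The modified equation is smooth in $u$, so it has a unique solution, which depends continuously on $\epsilon$. Apply Theorem \ref{thm:exist} to the system for $(\hat\gamma^1,u)$, with the gauge $\hat\psi$. By \eqref{eq:resc} we get $\sup_t|u_t|\le C_1$, with $C_1\ge1$ independent of $r$ and $\epsilon$. For $\epsilon\le1/(4C_1)$ the cutoff is therefore inactive, and $u$ solves \eqref{eq:u}.

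For such $\epsilon$, set
\[
\bar u_t:=\frac1\epsilon\Big(u_t-\frac1r\int_0^tf(\gamma^1,r)\,d\gamma^2\Big).
\]
Then $d\bar u=\sum_k\phi_k(\delta\hat\gamma^1)\bar V_k(u)\,d\hat\gamma^2$, where
\[
\bar V_k(u):=\chi(u/C_1)\,u\int_0^1f_k'(1+\lambda\epsilon u)\,d\lambda .
\]
Again $\|\bar V_k\|_{C^{2N+1}}\le C\theta_k$. Theorem \ref{thm:exist}, applied to the system for $(\hat\gamma^1,u,\bar u)$, gives $|\bar u_T|\le C_2$, uniformly in $r$ and $\epsilon$. With \eqref{eq:frozen},
\[
z_T=r+\epsilon\,\mathcal I+\epsilon^2r\,\bar u_T\ge r\Big(1+\frac\epsilon{8J}-C_2\epsilon^2\Big).
\]
Fix $\epsilon_0\in(0,1/(4C_1)]$ with $C_2\epsilon_0\le1/(16J)$, and put $c_0:=\epsilon_0/(16J)$. Since $z_T\to r$ as $\epsilon\to0$, some $\epsilon\le\epsilon_0$ gives $z_T=(1+c_0)r$.
\end{proof}

\subsection{The three thresholds}

\begin{thm}(\textbf{necessary and sufficient conditions})\label{thm:sharp}
Let $F\in\MC^\mu$. Under \eqref{E}, \eqref{U} and \eqref{L} respectively, $F$ lies in $\MB^0_\psi$, is $\psi$-Osgood, and lies in $\MB^1_\psi$. Hence \eqref{E} gives existence, \eqref{U} gives in addition uniqueness and Theorem \ref{thm:random}, and \eqref{L} gives Lipschitz dependence on bounded sets.

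Conversely, let $d,e\ge2$.
\begin{enumerate}
\item[(i)] If \eqref{E} fails, there are $F\in\MC^\mu$ and a $\psi$-rough path for which no solution with $Y_0=0$ exists on any interval $[0,t]$, $t>0$.
\item[(ii)] If \eqref{E} holds and \eqref{U} fails, there are $F\in\MC^\mu$ and a $\psi$-rough path with two solutions from the same initial value. There are also $F\in\MC^\mu$ and a uniformly convergent sequence of piecewise linear drivers, bounded in $\|\cdot\|_\psi$, with solutions from one fixed initial value whose endpoints do not converge.
\item[(iii)] If \eqref{E} holds and \eqref{L} fails, there are $F\in\MC^\mu$, $c>0$ and $\rho_m\to0$ with the following property. For each $m$, some piecewise linear driver with $\|\BX\|_\psi\le4C_*$ has two solutions which start at distance $\rho_m$ and end at distance $D_m$, where
\[
\int_{\rho_m}^{D_m}\frac{dr}{\Omega_\mu(r)}\ge c,\qquad\frac{D_m}{\rho_m}\to\infty .
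\]
So there is no Lipschitz estimate, and in \eqref{eq:stab} only the constant can be improved.
\end{enumerate}
The rough paths in (i) and (ii) are continuous and weakly geometric. They are piecewise linear on compact subsets of $(0,T]$, and satisfy $|\BX_{s,t}|\le C\varphi(t-s)$. In (i) the field need not lie in $C_b^{N-1}$, and we prove the stronger statement that no continuous path with $Y_0=0$ solves the classical equation on an interval $(0,t]$.
\end{thm}

\begin{proof}
The direct part follows by comparing sums with integrals. Note that \eqref{U} implies \eqref{E}, since otherwise $\Omega_\mu\equiv\infty$. For the converse we may take $d=e=2$, as further coordinates can be left idle.

(i) Take $F_1=(1,0)$ and $F_2=(0,f(x))$ with $f:=\sum_k\mu_k\phi_k$. This field lies in $\MC^\mu$ by the argument following \eqref{eq:field}. We have $\sum_k\mu_kh_k/w_k=\infty$. So for each $i\ge1$, Lemma \ref{lem:loop} with $K$ large gives a loop $\gamma^{(i)}$ of duration $2^{-i}$ along which $\int f(\gamma^1)\,d\gamma^2\ge1$. Run $\gamma^{(i)}$ during $[2^{-i},2^{1-i}]$. A continuous solution from the origin must have $x=X^1$. Its second component then increases by at least $1$ on each of these intervals, which contradicts continuity at $0$. By Remark \ref{rem:sol}, this also excludes solutions in the sense of Definition \ref{def:sol}.

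For (ii) and (iii) we use the field \eqref{eq:field}. In both cases \eqref{L} fails, since it implies \eqref{U}. With $c_0,r_0$ from Lemma \ref{lem:grow}, let $r_i:=(1+c_0)^{-i}r_0$. For $i\ge1$ let $\gamma^{(i)}$ be the loop which drives $(0,r_i)$ to $(0,r_{i-1})$. Its duration is
\begin{equation}\label{eq:Ti}
T_i=\frac{r_i}{\Omega_*(r_i)}\asymp\int_{r_i}^{r_{i-1}}\frac{dr}{\Omega_\mu(r)} .
\end{equation}

(iii) Given $m\ge1$, let $n\ge0$ be the largest integer with $\sum_{n<i\le m}T_i\ge T_1$. This sum is at most $2$. Run $\gamma^{(m)},\dots,\gamma^{(n+1)}$ in this order. One solution has $z\equiv0$, and another has $z$ going from $\rho_m:=r_m$ to $D_m:=r_n$. The integral bound follows from \eqref{eq:Ti}. It implies $D_m-\rho_m\ge c\,\Omega_\mu(\rho_m)$, and $\Omega_\mu(r)/r\to\infty$ as $r\to0$.

(ii) Now $T:=\sum_iT_i<\infty$. Let $\BX$ be the concatenation of $\dots,\gamma^{(2)},\gamma^{(1)}$ on $[0,T]$. On $(0,T]$ there are two classical solutions with $x=X^1$. One has $z\equiv0$. The other passes through all the values $r_i$ and ends at $z_T=r_0$. Step 3 of Lemma \ref{lem:grow} shows that $|z|\le2r_i$ during $\gamma^{(i)}$. So both extend continuously by $Y_0=0$. After a dilation, \eqref{eq:norm} holds with $\omega(s,t)=(t-s)/(2T)$. By \eqref{eq:local}, both paths satisfy $|R^Y_{s,t}|=o(t-s)$ uniformly for $0<s<t\le T$. By continuity this extends to $s=0$. Hence both are solutions on $[0,T]$.

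For the second assertion, choose an even integer $x_*>1+\sup|X^1|$. Add to $f$ a smooth function of $x$ which is supported in $[x_*-1,x_*+1]$ and equals $1$ at $x_*$. The new field lies in $\MC^\mu$, and the new $f$ satisfies $f(x_*,z)\ge1$ for $z\ge0$. Start at $(x_*,0)$ and define the $m$-th driver in three stages. During a first unit of time, do nothing if $m$ is odd. If $m$ is even, increase $X^2$ linearly by the amount, at most $r_m$, which brings $z$ to $r_m$. During a second unit of time, move $x$ linearly to $0$. Then follow $\BX$, with the loops $\gamma^{(i)}$, $i>m$, replaced by a pause. These drivers converge uniformly and are bounded in $\|\cdot\|_\psi$. They have solutions which end at $z=0$ for odd $m$, and at $z=r_0$ for even $m$.
\end{proof}

\end{document}
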